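\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,tikz}
\usetikzlibrary{decorations.markings}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\begin{document}
\title{A Short Proof of the Classification of the Hyperbolic\\ T(6) Cyclically Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Chinyere and Williams determined which T(6) cyclic presentations with relators of length three define hyperbolic groups. We give a short proof of their classification that needs no computer calculation. Its main step is a count: in a flat plane of the Cayley complex, the three types of corner must occur equally often.
\end{abstract}

\noindent \textbf{Keywords:} cyclically presented group, hyperbolic group, small cancellation theory, flat plane.\newline
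\noindent \textbf{MSC:} 20F05, 20F06, 20F67.

\section{Introduction}\label{sec:intro}

The small cancellation condition C(3)-T(6) is a condition of non-positive curvature, and a group that satisfies it is hyperbolic exactly when its relators cannot be assembled into a flat plane~\cite{Bridson,IvanovSchupp}. Deciding hyperbolicity is therefore a tiling problem. In this article we show that for cyclic presentations the problem can be solved by counting corners, together with a few local observations.

For a cyclically reduced word $w$ in $x_0,\ldots,x_{n-1}$, the \emph{cyclic presentation} $P_n(w)$ has these generators, and its $n$ relators are obtained by adding $0,1,\ldots,n-1$ to all the subscripts of $w$ (mod~$n$). We write $G_n(w)$ for the group it defines. Under the T(6) condition, classical results decide hyperbolicity unless $w$ has length three (see~\cite[Section~1]{CW}). This leaves the positive words $x_0x_kx_l$ and the words $x_0x_mx_k^{-1}$ of Fibonacci type.

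The T(6) presentations in these two families were identified in~\cite[Lemma~5.1]{EW} and~\cite[Theorem~10]{HW}, and in the positive case the groups were shown to be hyperbolic for all sufficiently large $n$ in~\cite[Theorem~3.7]{MW}. The complete answer is due to Chinyere and Williams~\cite{CW}; for the members of the two families that are not T(6), see~\cite{CEW,CWT5}. We reprove both main theorems of~\cite{CW}. Congruences are mod~$n$ throughout.

\begin{maintheorem}[\cite{CW}]\label{thm:positive}
Suppose that $P_n(x_0x_kx_l)$ satisfies T(6), where $n\geq 2$, $0\leq k,l<n$ and $(n,k,l)=1$. Then $G_n(x_0x_kx_l)$ is non-elementary hyperbolic, except in the following cases, in which it is not hyperbolic:
\begin{itemize}
\item[(a)] $n\in\{7,8\}$;
\item[(b)] $n=21$, and $l\equiv 5k$ or $k\equiv 5l$;
\item[(c)] $n=24$, and $l\equiv 5k$ or $k\equiv -4l$ or $l\equiv -4k$.
\end{itemize}
\end{maintheorem}

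\begin{maintheorem}[\cite{CW}]\label{thm:nonpositive}
Suppose that $P_n(x_0x_mx_k^{-1})$ satisfies T(6), where $n\geq 2$, $0\leq m,k<n$, $k\notin\{0,m\}$ and $(n,m,k)=1$. Then $G_n(x_0x_mx_k^{-1})$ is non-elementary hyperbolic, except in the following cases, in which it is not hyperbolic:
\begin{itemize}
\item[(a)] $n=8$;
\item[(b)] $n$ is even, $n\geq 12$ and $2(2k-m)\equiv 0$.
\end{itemize}
\end{maintheorem}

The proof in~\cite{CW} compares, pair by pair, the congruences that produce cycles of length 6 in the star graph, and then distributes curvature over van Kampen diagrams. Four hyperbolic groups escape that analysis and are treated with the program KBMAG:
\[G_{27}(x_0x_1x_5),\quad G_{18}(x_0x_4x_1^{-1}),\quad G_{18}(x_0x_{16}x_1^{-1}),\quad G_{10}(x_0x_4x_1^{-1}).\]
The non-hyperbolic cases draw on earlier work on $G_7(x_0x_1x_5)$ and on retractions of shift extensions.

We use instead one counting lemma (Lemma~\ref{lem:weights}). It can handle several types of cycle at once, so the pairwise comparison is not needed and the first three groups above are no longer special cases. The fourth is settled by a parity argument (Lemma~\ref{lem:ten}). We also describe flat planes without their subscripts, so that one plane serves for both $n=7$ and $n=21$, and another for both $n=8$ and $n=24$. We quote only the star graph form of the T(6) condition and standard facts about CAT(0) spaces. Unlike the curvature argument of~\cite{CW}, our proof gives no explicit isoperimetric constant.

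Several ingredients come from elsewhere. From~\cite{CW} we take the corner types $X,Y,Z$, two of our three flat planes, and a change of generators for $n=8$; two of our local observations also have counterparts there. These are identified where they occur. The encoding of flat planes as tilings with prescribed vertex figures is the ring puzzle viewpoint of Barr\'e and Pichot~\cite{BPpuzzles}, who also use Sidon sets and alternating sums~\cite{BPSidon} and parity invariants~\cite{BProots} to study triangle complexes. The counting lemma is an elementary frequency obstruction to tiling (compare~\cite{CGG}), and is close in spirit to Gersten's weight test~\cite{Gersten}.

Section~\ref{sec:positive} sets up the tools for both families and proves Theorem~\ref{thm:positive}. Section~\ref{sec:nonpositive} proves Theorem~\ref{thm:nonpositive}.

\section{The positive case}\label{sec:positive}

Until the end of Section~\ref{sec:patterns}, $P$ is a presentation as in either theorem, $G$ is its group and $K$ is its presentation complex. If $w=x_0x_kx_l$ and $k\equiv l-k\equiv -l$, then $n=3$, $\{k,l\}=\{1,2\}$ and $G$ is free of rank~2, in agreement with Theorem~\ref{thm:positive}. We exclude this case from now on. The $6n$ cyclic permutations of the relators and their inverses are then distinct.

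Each face of $K$ is a triangle. We name its sides $a,b,c$, in the order of the letters of the relator. The corners between $a$ and $b$, between $b$ and $c$, and between $c$ and $a$ have \emph{types} $X$, $Y$ and $Z$, respectively (Figure~\ref{fig:faces}). The \emph{star graph} $\Gamma$ is the link of the vertex of $K$: it has a vertex for each end of each 1-cell, and an edge for each corner. The T(6) condition says that $\Gamma$ has girth at least~6~\cite{HPV}.

In Section~\ref{sec:patterns} we reduce both theorems to a question about tilings. For positive words, we find the possible vertex figures in Section~\ref{sec:poscycles}, construct tilings in Section~\ref{sec:posflats}, and exclude them in all other cases in Section~\ref{sec:posnoflats}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[side/.style={thick,postaction={decorate},decoration={markings,mark=at position 0.55 with {\arrow{latex}}}}]
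\draw[side] (3,0) -- (1.5,2.2);
\draw[side] (1.5,2.2) -- (0,0);
\draw[side] (0,0) -- (3,0);
\node at (1.5,1.65) {$X$}; \node at (0.55,0.27) {$Y$}; \node at (2.45,0.27) {$Z$};
\node[right] at (2.3,1.2) {$a\colon x_i$};
\node[left] at (0.7,1.2) {$b\colon x_{i+k}$};
\node[below] at (1.5,-0.05) {$c\colon x_{i+l}$};
\begin{scope}[xshift=6.2cm]
\draw[side] (3,0) -- (1.5,2.2);
\draw[side] (1.5,2.2) -- (0,0);
\draw[side] (3,0) -- (0,0);
\node at (1.5,1.65) {$X$}; \node at (0.55,0.27) {$Y$}; \node at (2.45,0.27) {$Z$};
\node[right] at (2.3,1.2) {$a\colon x_i$};
\node[left] at (0.7,1.2) {$b\colon x_{i+m}$};
\node[below] at (1.5,-0.05) {$c\colon x_{i+k}$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The model faces for $x_0x_kx_l$ (left) and $x_0x_mx_k^{-1}$ (right).\label{fig:faces}}
\end{figure}

\subsection{Flat planes and patterns}\label{sec:patterns}

We write $(st)$ for a corner traversed from side $s$ to side $t$. Its \emph{increment} is the subscript on $t$ minus the subscript on $s$, which does not depend on~$i$.

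Consider the regular tiling of the plane by unit equilateral triangles. A \emph{pattern} over $P$ consists of a direction on each edge and an identification of each triangle with the model face (possibly reflected, and with subscripts ignored) that respects these directions, such that:
\begin{itemize}
\item[(P1)] each edge receives different names from its two triangles;
\item[(P2)] around each vertex, the six increments sum to $0$ mod~$n$.
\end{itemize}
The \emph{label} of a vertex of a pattern, or of a cycle in $\Gamma$, is the cyclic word in $X,Y,Z$ formed by its corner types, taken up to reversal. A crossing of an edge has \emph{sign} $+$ if the name of the edge changes from $a$ to $b$, from $b$ to $c$, or from $c$ to $a$, and sign $-$ otherwise. By (P1), the opposite crossing has the opposite sign.

We use the following standard facts.
\begin{itemize}
\item[(F1)] If a finite complex of Euclidean triangles has no cycle of angular length less than $2\pi$ in any vertex link, then its universal cover is CAT(0) \cite[II.4.1, II.5.2, II.5.6]{BH}.
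\item[(F2)] A CAT(0) space is contractible, and its local geodesics are geodesics \cite[II.1.4, II.1.5]{BH}.
\item[(F3)] (Flat Plane Theorem.) A group acting properly and cocompactly by isometries on a proper CAT(0) space is hyperbolic if and only if the space contains no isometric copy of the Euclidean plane \cite{Bridson}, \cite[III.H.1.5]{BH}.
\end{itemize}

\begin{lemma}\label{lem:criterion}
If there is a pattern over $P$ then $G$ is not hyperbolic. If there is none then $G$ is non-elementary hyperbolic.
\end{lemma}

\begin{proof}
Make each face of $K$ a unit equilateral triangle. By (F1) the universal cover $\tilde K$ is CAT(0). We show that it contains a flat plane if and only if there is a pattern.

By invariance of domain, a flat plane meets each open face in a subset that is both open and closed in that face. The 1-skeleton is nowhere dense in the plane, so the plane is a union of faces, and these form the regular tiling. An edge of $\tilde K$ lies in just one face under each of the names $a,b,c$, which gives (P1). The subscripts on the edges give (P2).

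Conversely, given a pattern, choose a subscript for one edge and propagate it through the corners by adding increments. The increments sum to zero around each triangle and each vertex, so this is well defined. Every triangle now reads a relator, so we have a map from the plane to $K$, which lifts to $\tilde K$. It sends straight lines to local geodesics. Across an edge this holds by (P1). At a vertex it holds because a path of length $\pi$ without backtracking, in a graph of girth at least $2\pi$, has its ends at distance $\pi$. By (F2) the lift is an isometric embedding.

In view of (F3), it remains to see that $G$ is not virtually cyclic. Since $K$ is finite and aspherical, $G$ is torsion-free, and $G\not\cong\Z$ because $\chi(K)=1$. Also $G\neq1$, since the edges of $\tilde K$ are geodesics and so have distinct ends.
\end{proof}

\begin{lemma}\label{lem:weights}
Give the types $X,Y,Z$ integer weights with sum zero, and let the weight of a vertex be the sum of the weights of its six corners. If no vertex of a pattern has negative weight, then some vertex and its six neighbours all have weight zero.
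\end{lemma}

\begin{proof}
Add up the weights of the $N^2$ vertices in a large rhombus. Each triangle of the rhombus contributes zero, and only $O(N)$ other triangles contribute at all. So only $O(N)$ of these vertices have positive weight. For large $N$, some interior vertex of the rhombus is neither one of them nor adjacent to one of them.
\end{proof}

\subsection{Short cycles in the star graph of $P_n(x_0x_kx_l)$}\label{sec:poscycles}

Now let $P=P_n(x_0x_kx_l)$. At corners of types $X,Y,Z$ the incoming sides are $a,b,c$ and the outgoing sides are $b,c,a$, respectively. In calculations in $\Z_n$ we let a type stand for the increment from its incoming side to its outgoing side:
\[X\equiv k,\qquad Y\equiv l-k,\qquad Z\equiv -l.\]
Condition (P1) then says that adjacent letters of each vertex label differ, and (P2) says that each label has alternating sum zero. More generally, the cyclic words of even length with these two properties are the labels of the cyclically reduced closed paths in $\Gamma$.

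There are no such words of length 2 or 4. Hence (compare~\cite[Lemma~5.1]{EW}, \cite[Section~2]{BPSidon})
\begin{equation}\label{eq:sidon}
\pm(X-Y),\ \pm(Y-Z),\ \pm(Z-X)\ \text{are six distinct non-zero elements of }\Z_n.
\end{equation}

We use $U,V,W$ to denote $X,Y,Z$ in some order. Call $P$ \emph{exceptional} if, for some such ordering, $3U\equiv 2V+W$ and the element $d=V-U$ has order 7 or 8 in $\Z_n$.

Whenever $3U\equiv 2V+W$ we have $V\equiv U+d$ and $W\equiv U-2d$, so alternating sums can be computed by replacing $U,V,W$ with $0,d,-2d$. Table~\ref{tab:sums} does this for the nine labels of length 6 in which some letter occupies three alternate positions.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|lr|lr|lr|}\hline
$(UV)^2UW$ & $0$ & $(UW)^2UV$ & $3d$ & $(UV)^3$ & $3d$\\
$(VW)^2VU$ & $7d$ & $(VU)^2VW$ & $5d$ & $(UW)^3$ & $6d$\\
$(WU)^2WV$ & $7d$ & $(WV)^2WU$ & $8d$ & $(VW)^3$ & $9d$\\\hline
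\end{tabular}
\end{center}
\caption{Alternating sums, up to sign, when $3U\equiv 2V+W$.\label{tab:sums}}
\end{table}

\begin{lemma}\label{lem:poslabels}
If $P$ is not exceptional, then there is an ordering $U,V,W$ such that every cycle of length 6 in $\Gamma$ has label $(XYZ)^2$, $(UV)^2UW$ or $(VW)^3$.
\end{lemma}

\begin{proof}
A label containing each letter twice is either $(XYZ)^2$ or has the form $UVUWVW$. The latter has alternating sum $2(U-W)$, which is non-zero by~\eqref{eq:sidon}. In any other label some letter occurs three times, so the label is $(UV)^2UW$ or $(VW)^3$ for some ordering.

Suppose that $(UV)^2UW$ occurs for some ordering, so that $3U\equiv 2V+W$. The elements in~\eqref{eq:sidon} are multiples of $d$, so $d$ has order at least 7. As $P$ is not exceptional, the order is at least 9, and Table~\ref{tab:sums} gives the result.

Suppose that $(UV)^2UW$ occurs for no ordering. At most one of $(XY)^3$, $(YZ)^3$, $(ZX)^3$ occurs, since otherwise all six elements in~\eqref{eq:sidon} would have order 3. Choose the ordering so that this label, if there is one, is $(VW)^3$.
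\end{proof}

\begin{lemma}\label{lem:exceptional}
The presentation $P$ is exceptional if and only if one of the conditions (a), (b), (c) of Theorem~\ref{thm:positive} holds.
\end{lemma}

\begin{proof}
Since $U+V+W\equiv0$, the congruence $3U\equiv 2V+W$ is equivalent to $V\equiv 4U$. When it holds, $W\equiv-5U$, so $U$ generates $\Z_n$ and $d=3U$ has order $n/(n,3)$. Thus $P$ is exceptional if and only if $n\in\{7,8,21,24\}$ and $V\equiv4U$ for some ordering.

If $n=7$ or $8$, such an ordering always exists. By~\eqref{eq:sidon}, the points $X,Y,Z$ cut the cycle $\Z_n$ into arcs of distinct lengths, none equal to $n/2$. These lengths are $1,2,4$ or $1,2,5$, so we can arrange that $(V-U,W-U)\equiv\pm(1,-2)$.

If $n=21$, then $V\equiv4U$ implies $W\equiv4V$ and $U\equiv4W$. So the condition is that $Y\equiv4X$ or $Y\equiv4Z$, which is (b). If $n=24$, then $V\equiv4U$ implies $V\equiv4W$. So the condition is that $Y\equiv4X$, $X\equiv4Z$ or $Z\equiv4X$, which is (c).
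\end{proof}

\subsection{The non-hyperbolic groups $G_n(x_0x_kx_l)$}\label{sec:posflats}

The second pattern in the next proof is the plane of~\cite[Figure~1]{CW} with its subscripts removed.

\begin{lemma}\label{lem:posflats}
If $P$ is exceptional then there is a pattern over $P$.
\end{lemma}

\begin{proof}
Take a horizontal strip of triangles, with vertices $v_j$ ($j\in\Z$) numbered from left to right, those with $j$ even lying on the lower line. Let $\Delta_j$ be the triangle $v_{j-1}v_jv_{j+1}$. Give its corners, in this order, the types shown in Table~\ref{tab:strips}, with period 6 if $d$ has order 7 and period 4 if $d$ has order 8.

Each of these triples is a cyclic permutation of $UVW$. So the model face directs the edges consistently, with all horizontal edges pointing the same way. The corners of the strip at $v_j$, from left to right, spell a word $h_j$ made of the last letter of $\Delta_{j-1}$, the middle letter of $\Delta_j$ and the first letter of $\Delta_{j+1}$. Write $\bar h_j$ for its reverse.

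\begin{table}[ht]
\begin{center}
\begin{tabular}{|cc|cccccc|}\hline
order of $d$ & $j$ & 0 & 1 & 2 & 3 & 4 & 5\\\hline
7 & $\Delta_j$ & $VWU$ & $UVW$ & $WUV$ & $WUV$ & $VWU$ & $VWU$\\
  & $h_j$ & $UWU$ & $UVW$ & $WUW$ & $VUV$ & $VWV$ & $UWV$\\\hline
8 & $\Delta_j$ & $UVW$ & $UVW$ & $WUV$ & $VWU$ & & \\
  & $h_j$ & $UVU$ & $WVW$ & $WUV$ & $VWU$ & & \\\hline
\end{tabular}
\end{center}
\caption{Two periodic strips.\label{tab:strips}}
\end{table}

If $d$ has order 7, fill the plane with the images of the strip under the powers of the translation taking $v_0$ to $v_3$. As cyclic words, the vertex labels are
\[h_0\bar h_3=(UV)^2UW,\qquad h_2\bar h_5=(WU)^2WV,\qquad h_4\bar h_1=(VW)^2VU.\]
If $d$ has order 8, form each new strip by reflecting the previous one in their common line and sliding it along by one edge. The vertex labels are
\[h_0\bar h_2=(UV)^2UW,\qquad h_1\bar h_3=(WV)^2WU.\]
In both cases adjacent letters differ, and the alternating sums vanish by Table~\ref{tab:sums}.
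\end{proof}

\subsection{Analysis of patterns over $P_n(x_0x_kx_l)$}\label{sec:posnoflats}

\begin{lemma}\label{lem:posnoflats}
If $P$ is not exceptional then there is no pattern over $P$.
\end{lemma}

\begin{proof}
Suppose that there is one. Take $U,V,W$ as in Lemma~\ref{lem:poslabels} and give them weights $-1,3,-2$. The labels $(XYZ)^2$, $(UV)^2UW$, $(VW)^3$ have weights $0,1,3$. By Lemma~\ref{lem:weights}, some triangle has all three vertices labelled $(XYZ)^2$.

This is impossible (compare~\cite[Lemma~2.12]{CW}). A small loop around such a vertex crosses all six edges with the same sign. It enters the triangle through one side and leaves through another, so the outward crossings of these two sides have opposite signs. But three signs cannot be pairwise opposite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

By Lemmas~\ref{lem:exceptional}, \ref{lem:posflats} and~\ref{lem:posnoflats}, a pattern over $P_n(x_0x_kx_l)$ exists precisely in cases (a), (b), (c). The theorem follows from Lemma~\ref{lem:criterion}.\qed

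\section{The non-positive case}\label{sec:nonpositive}

Let $P=P_n(x_0x_mx_k^{-1})$ be as in Theorem~\ref{thm:nonpositive}, with group $G$ and star graph $\Gamma$. Following~\cite{CW,HW}, put $A=k$ and $B=k-m$, so that $(n,A,B)=1$. The corners $(ab),(bc),(ac)$ have types $X,Y,Z$ and increments $m,B,A$. At a $Y$-corner both sides are incoming, at a $Z$-corner both are outgoing, and at an $X$-corner $a$ is incoming and $b$ is outgoing.

We proceed as before, listing the vertex figures in Section~\ref{sec:negcycles}, treating the non-hyperbolic groups in Section~\ref{sec:negflats}, and excluding patterns in Section~\ref{sec:negnoflats}.

\subsection{Short cycles in the star graph of $P_n(x_0x_mx_k^{-1})$}\label{sec:negcycles}

We need only the following part of the analysis in~\cite[Theorem~10]{HW}, and we include a proof.

\begin{lemma}\label{lem:neglabels}
The elements $A,B$ have order at least 6 in $\Z_n$, and $A\not\equiv\pm B$. Every vertex of a pattern has label $Y^6$, $Z^6$ or $XY^pXZ^q$, where $p,q\geq1$ and $p+q=4$. In the last case its corners, read in a suitable direction, are
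\begin{alignat}{2}
&(ba)(bc)^p(ab)(ac)^q, &\qquad&\text{with } pB+qA\equiv0,\ \text{or}\label{eq:plus}\\
&(ba)(bc)^p(ab)(ca)^q, &&\text{with } pB-qA\equiv0.\label{eq:minus}
\end{alignat}
\end{lemma}

\begin{proof}
If the first assertion failed, then $\Gamma$ would have a cyclically reduced closed path $(ac)^j$ or $(bc)^j$ with $1\leq j\leq5$, or one of the form~\eqref{eq:plus} or~\eqref{eq:minus} with $p=q=1$. This contradicts T(6).

The $X$-corners at a vertex separate the incoming edges from the outgoing edges, so their number is even. By (P1) no two are adjacent, so this number is 0 or 2. Again by (P1), the corners in a run of $Y$-corners are all $(bc)$ or all $(cb)$, and likewise for $Z$-corners. Read in the direction that makes the $Y$-corners $(bc)$. The congruences are then (P2).
\end{proof}

\subsection{The non-hyperbolic groups $G_n(x_0x_mx_k^{-1})$}\label{sec:negflats}

The next pattern is the plane of~\cite[Figure~7]{CW} with its subscripts removed. The substitution in Lemma~\ref{lem:eight} is the one used for~\cite[Corollary~2.8]{CW}.

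\begin{lemma}\label{lem:negflat}
If $2(A+B)\equiv0$ then $G$ is not hyperbolic.
\end{lemma}

\begin{proof}
Direct the horizontal lines of the tiling alternately to the right and to the left, and direct all other edges downwards. No triangle is a directed cycle, so each is identified with the model face in a unique way. At a vertex on a line directed to the right, the corners read
\[(bc)(bc)(ab)(ac)(ac)(ba)\]
clockwise from the incoming horizontal edge. At the other vertices we see the mirror image. Thus (P1) holds, and the increments sum to $2(A+B)\equiv0$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:eight}
If $n=8$ then $G$ is not hyperbolic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neglabels}, $A$ and $B$ are odd and $B\equiv\pm3A$. If $B\equiv3A$ then Lemma~\ref{lem:negflat} applies. If $B\equiv-3A$ then, after multiplying subscripts by a unit, the relators are $x_ix_{i+4}x_{i+1}^{-1}$. Put $x_i=y_i$ for even $i$ and $x_i=y_{i-2}^{-1}$ for odd $i$. The relators become $y_iy_{i+4}y_{i-1}$ for even $i$ and $(y_{i+1}y_{i+2}y_{i+6})^{-1}$ for odd $i$. Up to cyclic permutation and inversion, these are the relators of $P_8(y_0y_1y_5)$. The star graph is unchanged, so Theorem~\ref{thm:positive} applies.
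\end{proof}

\subsection{Analysis of patterns over $P_n(x_0x_mx_k^{-1})$}\label{sec:negnoflats}

\begin{lemma}\label{lem:negnoflats}
If there is a pattern over $P$, then $n\in\{8,10\}$ or $2(A+B)\equiv0$.
\end{lemma}

\begin{proof}
Suppose first that both $XYXZ^3$ and $XY^3XZ$ occur as vertex labels. By Lemma~\ref{lem:neglabels}, $B\equiv\pm3A$ and $A\equiv\pm3B$, with independent signs. Hence $A$ is a unit and $9\equiv\pm1$. Since $n\geq6$, we get $n\in\{8,10\}$.

If $XYXZ^3$ does not occur, give $X,Y,Z$ the weights $-3,2,1$. Then $Y^6$ and $Z^6$ have positive weight, and $XY^pXZ^q$ has weight $p-2\geq0$. If $XY^3XZ$ does not occur, use the weights $-3,1,2$ in the same way. In either case Lemma~\ref{lem:weights} gives a vertex $v$ such that $v$ and its neighbours are all labelled $XY^2XZ^2$. If $v$ has the form~\eqref{eq:plus} then $2(A+B)\equiv0$, as required.

It remains to exclude the form~\eqref{eq:minus} (compare~\cite[Lemma~3.7]{CW}). In that form, let $\Delta$ be the triangle with the corner $(ba)$ at $v$. Its side $a$ is glued to a side $b$, and its side $b$ to a side $a$. The $Y$-corner of $\Delta$ is adjacent to another $Y$-corner, and their common edge has the names $b$ and $c$. So the side $c$ of $\Delta$ is glued to a side $b$. The same argument at the $Z$-corner of $\Delta$ shows that this side is glued to a side $a$, a contradiction.
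\end{proof}

\begin{lemma}\label{lem:ten}
If $n=10$ then there is no pattern over $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neglabels}, $A$ and $B$ are units and $B\equiv\pm3A$; that is, $B\equiv-3A$ or $A\equiv-3B$. Inverting all the generators turns $P$ into $P_n(x_0x_{-m}x_{k-m}^{-1})$, up to cyclic permutation and inversion of relators. This exchanges $A$ and $B$ without changing the complex, so we may assume that $B\equiv-3A$.

Suppose that there is a pattern. The labels $Y^6$ and $Z^6$ violate (P2). So by Lemma~\ref{lem:neglabels} every vertex has the form~\eqref{eq:plus} with $p=1$ or the form~\eqref{eq:minus} with $p=3$. With the signs of the crossings inserted, these two cyclic sequences are
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{*{12}{c}}
(ba)&+&(bc)&+&(ab)&-&(ac)&+&(ac)&+&(ac)&-\\
X&&Y&&X&&Z&&Z&&Z&\\[8pt]
(ba)&+&(bc)&-&(bc)&-&(bc)&+&(ab)&+&(ca)&+\\
X&&Y&&Y&&Y&&X&&Z&
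\end{array}
\]
Both obey the following rule: the signs on entering and on leaving a pair of consecutive corners are equal if and only if the pair consists of an $X$-corner and a $Z$-corner.

Let $H$ be the hexagon formed by the six triangles at a vertex $v$. Call a neighbour of $v$ \emph{marked} if the two corners of $H$ at that neighbour have types $X$ and $Z$. By the rule, the outward crossings of two consecutive boundary edges of $H$ have opposite signs exactly when their common vertex is marked. Going once around $H$, we see that the number of marked neighbours is even.

Now consider a triangle of $H$ whose $X$-corner is at a neighbour $u$ of $v$. By (P1), the other corner of $H$ at $u$ does not have type $X$. So it has type $Z$ exactly when the edge $uv$ points away from $u$, that is, when the given triangle has its $Y$-corner at $v$. The marked neighbours therefore correspond bijectively to the $Y$-corners at $v$. Their number is $p\in\{1,3\}$, a contradiction.
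\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonpositive}}

Note that $A+B=2k-m$. In cases (a) and (b), $G$ is not hyperbolic by Lemmas~\ref{lem:eight} and~\ref{lem:negflat}. By Lemma~\ref{lem:criterion}, it remains to show that if there is a pattern and $n\neq8$, then (b) holds.

Lemmas~\ref{lem:negnoflats} and~\ref{lem:ten} give $n\neq10$ and $2(A+B)\equiv0$. By Lemma~\ref{lem:neglabels} we have $A+B\not\equiv0$, so $n$ is even. The same lemma gives $n\geq6$, and it excludes $n=6$ because any two elements of order 6 in $\Z_6$ agree up to sign. Hence $n\geq12$.\qed

\begin{thebibliography}{99}

\bibitem{BPpuzzles}
S.~Barr\'e and M.~Pichot, $\mathrm{Aut}(F_2)$ puzzles, arXiv:1410.7742.

\bibitem{BProots}
S.~Barr\'e and M.~Pichot, Root distributions in Moebius--Kantor complexes, arXiv:2207.05529.

\bibitem{BPSidon}
S.~Barr\'e and M.~Pichot, Sidon sequences and nonpositive curvature, arXiv:2309.14524.

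\bibitem{Bridson}
M.~R.~Bridson, On the existence of flat planes in spaces of nonpositive curvature, \emph{Proc. Amer. Math. Soc.} 123 (1995), 223--235.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CGG}
J.-R.~Chazottes, J.-M.~Gambaudo and F.~Gautero, Tilings of the plane and Thurston semi-norm, \emph{Geom. Dedicata} 173 (2014), 129--142.

\bibitem{CEW}
I.~Chinyere, M.~Edjvet and G.~Williams, All hyperbolic cyclically presented groups with positive length three relators, \emph{J. Pure Appl. Algebra} 229 (2025), 108133.

\bibitem{CWT5}
I.~Chinyere and G.~Williams, Hyperbolic groups of Fibonacci type and T(5) cyclically presented groups, \emph{J. Algebra} 580 (2021), 104--126.

\bibitem{CW}
I.~Chinyere and G.~Williams, Hyperbolicity of T(6) cyclically presented groups, \emph{Groups Geom. Dyn.} 16 (2022), 341--361. Numbering follows arXiv:2006.09018.

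\bibitem{EW}
M.~Edjvet and G.~Williams, The cyclically presented groups with relators $x_ix_{i+k}x_{i+l}$, \emph{Groups Geom. Dyn.} 4 (2010), 759--775.

\bibitem{Gersten}
S.~M.~Gersten, Reducible diagrams and equations over groups, in \emph{Essays in group theory}, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 15--73.

\bibitem{HPV}
P.~Hill, S.~J.~Pride and A.~D.~Vella, On the $T(q)$-conditions of small cancellation theory, \emph{Israel J. Math.} 52 (1985), 293--304.

\bibitem{HW}
J.~Howie and G.~Williams, Tadpole labelled oriented graph groups and cyclically presented groups, \emph{J. Algebra} 371 (2012), 521--535.

\bibitem{IvanovSchupp}
S.~V.~Ivanov and P.~E.~Schupp, On the hyperbolicity of small cancellation groups and one-relator groups, \emph{Trans. Amer. Math. Soc.} 350 (1998), 1851--1894.

\bibitem{MW}
E.~Mohamed and G.~Williams, An investigation into the cyclically presented groups with length three positive relators, arXiv:1806.06821.

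\end{thebibliography}

\end{document}
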